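\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\renewcommand{\k}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbb X}
\newcommand{\GG}{\mathbb G}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\g}{\mathfrak g}
\newcommand{\w}{\varpi}
\newcommand{\Wd}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Tilt}{Tilt}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\sgn}{sgn}
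\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Semisimplification for reductive groups]{Semisimplification of the category of tilting modules for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the semisimplification of the category of tilting modules for every connected reductive group in every positive characteristic. Below the Coxeter number, this was known for general linear and orthogonal groups.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\k$ is an algebraically closed field of characteristic $p>0$, and $G$ is a connected reductive group over $\k$ with Lie algebra $\g$ and Weyl group $W$. Its tilting modules form a Karoubian rigid symmetric monoidal category $\Tilt(G)$, whose indecomposable objects $T(\lambda)$ are indexed by the dominant weights. Dividing by the negligible morphisms produces the \emph{semisimplification} $\cD(G)$. This is a semisimple symmetric tensor category with one simple object for each $T(\lambda)$ of dimension prime to $p$. When $p$ is at least the Coxeter number $h$, it is the Verlinde category of \cite{GK,GM}. The basic example is $\Ver_p:=\cD(SL_2)$, with simple objects $L_1,\dots,L_{p-1}$, where $L_i$ has dimension $i$. The $L_i$ with $i$ odd span a subcategory $\Ver_p^+$.

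For $p<h$, Etingof and Ostrik \cite[\S8]{EO} treated type $A$ in characteristic two. Brundan, Entova-Aizenbud, Etingof and Ostrik \cite{BEEO} then proved that $\cD(GL_n)\simeq\boxtimes_i\,\cD(GL_{n_i})$, where
\begin{equation}\label{digits}
n=n_0+n_1p+\dots+n_rp^r,\qquad 0\le n_i<p.
\end{equation}
Bodish and Tubbenhauer \cite{BT} obtained the same formula for $O_n$ with $p$ odd, and left the symplectic case open. We know of no earlier result for $p<h$ about the remaining groups.

This article settles all cases. Write $G$ as the quotient of $Z\times G_1\times\dots\times G_s$ by a finite central subgroup scheme, with $Z$ a torus and each $G_j$ simple and simply connected. Then $\cD(G)$ is the full subcategory of $\Rep Z\boxtimes\cD(G_1)\boxtimes\dots\boxtimes\cD(G_s)$ on which this subgroup acts trivially. So we may assume that $G$ is simple and simply connected.

To state the result, we attach a group $H$ to each classical group, using the digits (\ref{digits}):
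\begin{itemize}
\item for $SL_n$, it is the kernel of $\prod_i\det_i$ on $\prod_iGL_{n_i}$;
\item for $Sp_{2n}$, it is $\prod_iSp_{2n_i}$;
\item for $Spin_n$, it is the inverse image in $Spin_n$ of the subgroup $\prod_iO_{n_i}$ of $O_n$, which acts on $\k^n=\bigoplus_i\k^{n_i}\otimes\k^{p^i}$.
\end{itemize}
If $z$ is central with $z^2=1$, then $\cD(H)^z$ denotes $\cD(H)$ with its symmetry multiplied by $-1$ on pairs of objects on which $z$ acts as $-1$. For $Spin_n$ we take $z=-1$ if $2^{(n-\sum n_i)/2}\equiv-1\pmod p$. In all other cases we take $z=1$.

For the exceptional groups we also need the following. An element $x\in\g$ with $x^{[p]}=0$ gives a symmetric monoidal functor $\Phi_x:\Rep G\to\Ver_p$, which replaces a Jordan block of size $i<p$ by $L_i$ and discards blocks of size $p$. In particular, $\Phi_x(\g)$ is a Lie algebra in $\Ver_p$.

\medskip
\noindent\textbf{Main Theorem.} \emph{Let $G$ be simple and simply connected. The following are equivalences of symmetric monoidal categories.}
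\begin{enumerate}
\item \emph{If $G=SL_n$, or if $p$ is odd and $G=Sp_{2n}$ or $Spin_n$, then $\cD(G)\simeq\cD(H)^z$. Moreover $\cD(Sp_{2k})\simeq\cD(O_{2p-2k})^{-1}$ for $p<2k<2p$.}
\item \emph{If $p=2$, then $\cD(E_6)\simeq\Rep\GG_m$, and $\cD(G)\simeq\mathrm{Vec}$ unless $G$ has type $A$ or $E_6$.}
\item \emph{If $G$ is exceptional and $p$ is an odd divisor of $|W|$, then $\cD(G)$ is given by Table~\ref{small}.}
\item \emph{Suppose that $G$ is exceptional and $p\nmid|W|$. Let $x\in\g$ be regular nilpotent if $p\ge h$, and as in Table~\ref{large} otherwise. Let $\tau$ be an associated cocharacter, and let $A$ be the finite group centralizing $x$ and $\tau$. Then $\cD(G)$ has finitely many simple objects, $\Phi_x$ descends to a fiber functor $\cD(G)\to\Ver_p$, and the Tannaka group scheme of this functor has Harish-Chandra pair $(A,\Phi_x(\g))$.}
\end{enumerate}

\begin{table}[ht]
\caption{Odd primes dividing $|W|$.}\label{small}
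$\begin{array}{c|c|c|c}
&p=3&p=5&p=7\\\hline
G_2,\ F_4&\Rep C_2&&\\
E_6&\Rep C_2&\cD(GL_2)&\\
E_7&\Rep C_2\boxtimes\mathrm{sVec}&\Ver_5\boxtimes\Ver_5^+&\Ver_7\\
E_8&\Rep O_2&\Rep C_2\boxtimes\Ver_5^+&\cD(SO_4)
\end{array}$
\end{table}

\begin{table}[ht]
\caption{Primes $p<h$ not dividing $|W|$. The last two columns are explained in \S\ref{generic}. The object $\Phi_x(\g)$ is read off from the $\tau$-grading of $\g$.}\label{large}
$\begin{array}{c|c|c|l|c|c}
x&p&A/Z(G)&\Phi_x(\g)&d_0&\text{top degree}\\\hline
G_2(a_1)&5&S_3&3L_3&1&4\\
F_4(a_3)&5&S_4&4L_3&4&6\\
F_4(a_2)&7&C_2&L_3&2&10\\
F_4(a_1)&11&C_2&L_3+L_5&1&14\\
E_6(a_3)&7&C_2&L_3+L_5&3&10\\
E_6(a_1)&11&1&L_3+L_9&1&16\\
E_7(a_3)&11&C_2&L_3+L_9&3&18\\
E_7(a_2)&13&1&L_3&2&22\\
E_7(a_1)&17&1&L_3+L_{11}&1&26\\
E_8(a_6)&11&S_3&L_3+2L_7&8&18\\
E_8(a_5)&13&C_2&L_3+L_{11}&6&22\\
E_8(a_4)&17&C_2&L_3+L_9+L_{15}&4&28\\
E_8(a_3)&19&C_2&L_3+L_{17}&3&34\\
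E_8(a_2)&23&1&L_3+L_{15}&2&38\\
E_8(a_1)&29&1&L_3+L_{15}+L_{27}&1&46
\end{array}$
\end{table}

Parts (1)--(3) reduce $\cD(G)$ to groups whose Coxeter number is at most $p$. Part (4) says concretely that $\cD(G)$ is the category of objects of $\Ver_p$ with compatible actions of $A$ and $\Phi_x(\g)$, subject to one condition. For the $SL_2$ through $x$ and $\tau$, the element $\tau(-1)$ and the subalgebra $\Phi_x(\mathfrak{sl}_2)$ must act as they do on every object of $\cD(SL_2)$.

\medskip
\noindent\textbf{Example.} For $p=5$ we get $\cD(Sp_{26})\simeq\cD(Sp_6)\boxtimes\cD(Sp_4)\simeq\cD(O_4)^{-1}\boxtimes\cD(Sp_4)$. The number of indecomposable tilting modules for $E_8$ of dimension prime to $p$ is $1,\infty,4,18$ for $p=2,3,5,7$ respectively.

\medskip
\noindent\textbf{Corollary.}
\emph{\textup{(a)} Let $\lambda$ be a partition with at most $n$ rows. Suppose that its transpose can be written as $\lambda^T=\sum_ip^i(\lambda^{(i)})^T$, where each partition $\lambda^{(i)}$ has at most $n_i$ rows. Then
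$$\dim T_{Sp_{2n}}(\lambda)\equiv\prod_i\dim T_{Sp_{2n_i}}(\lambda^{(i)})\pmod p.$$
If there is no such expression, then $p$ divides $\dim T_{Sp_{2n}}(\lambda)$.}

\emph{\textup{(b)} In the situation of \textup{(4)}, $p$ divides $\dim T(\lambda)$ if and only if $T(\lambda)$ is free over $\k[x]/(x^p)$.}

\emph{\textup{(c)} An exceptional group has infinitely many $T(\lambda)$ of dimension prime to $p$ exactly when $(G,p)$ is $(E_6,2)$, $(E_6,5)$ or $(E_8,3)$.}

\begin{proof}
Part (a) follows from Proposition~\ref{sp}, because symmetric monoidal functors preserve dimensions. Part (b) holds because a fiber functor is faithful. Part (c) is read off from the theorem.
\end{proof}

Outside the symplectic case, we describe the category but do not list the highest weights of its simple objects.

Several ingredients come from earlier work. Part (1) for $SL_n$ follows from \cite{BEEO}, and its restriction to $SO_n$ follows from \cite{BT}. The use of Brauer diagrams, Howe duality and Steinberg's tensor product theorem in this problem is also due to \cite{BEEO}. Our proof of (1) goes in the opposite direction, by constructing a functor out of $\Tilt(G)$. Functors like $\Phi_x$ are studied as ``OTI functors'' in \cite{BFRSW,HKPSYZ}, and the graded stable category of Lemma~\ref{points} is used in \cite{BFRSW}.

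For $p\ge h$, the description in (4) is known; see \cite[\S4]{CEO2} and the references in \cite{N}. Newton \cite{N} found the Lie algebra in the last row of Table~\ref{large} and showed that its representation category is semisimple, which disproves a conjecture of \cite{CEO2}. Our theorem identifies that category with $\cD(E_8)$ for $p=29$. Categories attached to distinguished nilpotent elements for quantum groups above the Coxeter number are studied in \cite{OU}. Our way of recovering $A$ is modelled on Bezrukavnikov's work on cells \cite{Be}.

The main difficulty in (4) is to show that $\Phi_x$ kills negligible modules. We start from the abstract fiber functor provided by Coulembier, Etingof and Ostrik \cite{CEO1}, and locate its character by combining the linkage principle with a finite Fourier transform (Lemma~\ref{fourier}).

\medskip
\noindent\emph{Conventions.} Functors are $\k$-linear. A module for a disconnected group is tilting if its restriction to the identity component is. Fundamental weights $\w_i$ are numbered as in Bourbaki, and $\chi(\lambda)$ is the Weyl character. A tilting module is \emph{negligible} if it is zero in $\cD(G)$. We write $\langle Y_1,\dots,Y_s\rangle$ for the subcategory generated by these objects under duals, tensor products, sums and summands.

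\section{Background on semisimplification and tilting modules}

We begin with two ways of recognizing a semisimplification.

\begin{lemma}\label{recog}
Let $Y_1,\dots,Y_s$ be tilting modules, and let $\Psi$ be a symmetric monoidal functor from $\langle Y_1,\dots,Y_s\rangle$ to a semisimple symmetric tensor category.
\begin{enumerate}
\item Suppose that the $Y_j$ generate $\cD(G)$, and that $\Psi$ is surjective on $\Hom(\one,Y)$ for every tensor product $Y$ of the $Y_j$ and their duals. Then $\Psi$ induces an equivalence $\cD(G)\simeq\langle\Psi Y_1,\dots,\Psi Y_s\rangle$.
\item If $\Psi Y_j$ is invertible, then $Y_j$ is invertible in $\cD(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $\Psi$ is full by rigidity. By \cite[Lemma 2.6]{BEEO} it descends to a fully faithful functor on the semisimplification of $\langle Y_1,\dots,Y_s\rangle$, which is $\cD(G)$. In (2), $\dim Y_j=\pm1$ in $\k$, so $Y_j\otimes Y_j^*=\one\oplus Y'$. Then $\Psi Y'=0$, so every summand of $Y'$ has dimension $0$ in $\k$.
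\end{proof}

A \emph{matching} is a morphism out of $\one$ obtained by tensoring coevaluations and permuting the factors. For an object with a given nondegenerate form, we use the form to identify it with its dual. By \cite{DP}, matchings span the invariants in tensor products of the natural module and its dual for $GL_n$, for $Sp_{2n}$, and for $O_n$ with $p$ odd. The same is then true in the semisimplifications, in their twists and in Deligne products of these. This will usually verify the hypothesis of Lemma~\ref{recog}(1).

Next let $y$ be either $u-1$, for $u$ a generator of $C_p$, or a primitive element with $y^p=0$. Suppose that $y$ acts on a $K$-module $M$ and commutes with $K$. Put
$$\Phi(M)=\bigoplus_{i=1}^{p-1}\frac{\ker y\cap\operatorname{im}y^{i-1}}{\ker y\cap\operatorname{im}y^{i}}\boxtimes L_i\ \in\ \Rep K\boxtimes\Ver_p .$$
This is semisimplification in the direction of $y$, and it is a symmetric monoidal functor; see \cite{BFRSW,HKPSYZ}. We denote it by $\Phi_u$ or $\Phi_x$ in the two cases.

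We use standard facts about tilting modules from \cite[II.E]{J} and \cite{Do}. They are determined by their characters, and restriction to a Levi subgroup $L$ preserves them. Moreover, if $Q_L$ is the root lattice of a standard Levi subgroup, then
\begin{equation}\label{trunc}
\textstyle\bigoplus_{\nu\in\lambda+Q_L}T(\lambda)_\nu\cong T_L(\lambda).
\end{equation}
Hence, for dominant $\nu\in\lambda+\mu+Q_L$, the multiplicity of $T(\nu)$ in $T(\lambda)\otimes T(\mu)$ equals that of $T_L(\nu)$ in $T_L(\lambda)\otimes T_L(\mu)$. Taking $\nu=\lambda+\mu$ shows that the $T(\w_i)$ generate $\Tilt(G)$ when $G$ is simply connected.

For $G$ of type $G_2,F_4,E_6,E_7,E_8$, let $V$ be $T(\w_1),T(\w_4),T(\w_1),T(\w_7),T(\w_8)$ respectively.

\begin{lemma}\label{gens}
Let $G$ be exceptional and $p$ odd. Then $\Tilt(G)=\langle V\rangle$, except that one must add the generator $T(\w_1)$ for $(G,p)=(F_4,3),(E_7,3),(E_8,7)$, and the generator $T(\w_2)$ for $(E_6,3),(E_7,7)$.
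\end{lemma}

\begin{proof}
Suppose that $T_L(\w_i)$ and $T_L(\w_j)$ restrict to the natural module of a classical group $[L,L]$ and its dual. If their dimension $d$ is prime to $p$, their tensor product has a one-dimensional summand. When its weight is $\w_k$, it follows that $T(\w_k)$ is a summand of $T(\w_i)\otimes T(\w_j)$. We record this as $(i,j)\to k\ [L,d]$.

For $G_2$ we have $(1,1)\to2\ [A_1,2]$. For $F_4$ we have $(4,4)\to3$ and $(1,1)\to2$, both $[A_1,2]$, and $(4,4)\to1\ [C_3,6]$. For $E_l$ we have
\begin{gather*}
(1,1)\to3,\quad(2,2)\to4,\quad(l,l)\to l-1\qquad[A_1,2],\\
(l,l)\to1\ [D_{l-1},2l-2],\qquad(1,l)\to2\ [A_{l-1},l],\\
(1,2)\to5\ [A_4,5],\qquad(1,1)\to6\ [D_5,10].
\end{gather*}
For $l\ge7$ we also have $(l-1,l)\to l-2\ [A_2,3]$, and for $l=8$ we have $(6,8)\to5\ [A_3,4]$. In each case these rules produce every $T(\w_k)$ from the stated generators and their duals.
\end{proof}

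\section{Construction of the equivalence for classical groups}

In this section $V$ is the natural module of $G(V)=GL_n$, $Sp_{2n}$ or $O_n$, with $p$ odd in the last case. Give $\k^p$ its standard form, and write
$$V=\bigoplus_{i=0}^rV_i\otimes(\k^p)^{\otimes i},$$
where $V_i$ is the natural module of $GL_{n_i}$, $Sp_{2n_i}$ or $O_{n_i}$. We take everything to be defined over $\mathbb F_p$. Let $K=\prod_iG(V_i)\subset G(V)$.

For $1\le j\le r$, let $u_j\in G(V)$ act by the cyclic shift on the $j$th factor $\k^p$ of each summand with $i\ge j$, and trivially on the other summands. These elements commute with $K$ and with one another. Applying $\Phi_{u_1},\dots,\Phi_{u_r}$ in turn and multiplying the factors in $\Ver_p$, we obtain a symmetric monoidal functor
$$\Psi:\Rep G(V)\longrightarrow\Rep K\boxtimes\Ver_p.$$
We write $[i]$ for the $i$th Frobenius twist.

\begin{lemma}\label{wedge}
$\Psi(\Wd^kV)\cong\bigoplus_{k=\sum k_ip^i}\bigotimes_i(\Wd^{k_i}V_i)^{[i]}\boxtimes\one$.
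\end{lemma}

\begin{proof}
Let $U$ have basis $(e_j)$. As a module for $C_p$ and the diagonal torus of $GL(U)$, we have $\Wd(U\otimes\k^p)=\bigotimes_j\Wd(e_j\otimes\k^p)$. The $C_p$-module $\Wd^a\k^p$ is free for $0<a<p$ and trivial for $a=0,p$. So $\Phi(\Wd^k(U\otimes\k^p))$ vanishes unless $p\mid k$. If $p\mid k$, it is a $GL(U)$-module with the character of the simple module $(\Wd^{k/p}U)^{[1]}$, and hence is isomorphic to it.

Writing $V=V_0\oplus(U\otimes\k^p)$, we get $\Phi_{u_1}(\Wd V)\cong\Wd V_0\otimes(\Wd U)^{[1]}$. Now iterate, noting that $u_2,\dots,u_r\in GL(U)$ are fixed by Frobenius.
\end{proof}

Let $F:K\to K$ be the isogeny which is the $i$th power of Frobenius on the $i$th factor. Pullback along $F$ is fully faithful. The exterior powers of $V$ are tilting modules, and they generate the tilting categories of $GL(V)$, $Sp(V)$ and $SO(V)$; see \cite{Do,AR}. Removing the twist by $F$, we may therefore regard $\Psi$ as a functor $\langle\Wd V\rangle\to\Tilt(K)$.

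\begin{proposition}\label{glo}
For $GL(V)$ and $O(V)$, this functor is full. So are the corresponding functors on $\Tilt(SL(V))$ and $\Tilt(SO(V))$, which take values in tilting modules for the kernel $K'$ of $\prod_i\det_i$ on $K$.
\end{proposition}

\begin{proof}
Let $k_i$ be the $p$-adic digits of $k$. As in \cite[Lemma 3.4]{BEEO}, $\Wd^kV$ is a summand of $\bigotimes_i(\Wd^{p^i}V)^{\otimes k_i}$. Indeed, comultiplication followed by multiplication is a multinomial coefficient congruent to $\prod_ik_i!$. So the modules $\Wd^{p^i}V$ generate $\langle\Wd V\rangle$. Since $n_j<p$ for all $j$, Lemma~\ref{wedge} gives $\Psi(\Wd^{p^i}V)=V_i$. Fullness follows because matchings span the $K$-invariants.

For $SL(V)$ and $SO(V)$ we define $\Psi$ in the same way, using the scheme-theoretic inverse image $F^{-1}(K')$ in place of $K$. The invariants of these groups in $Y\in\langle\Wd V\rangle$ are the direct sum of the spaces $\Hom_{G(V)}(\det^a,Y)$ over the distinct powers of $\det$. The $K'$-invariants in $\Psi Y$ decompose in the same way, because $\Psi(\det)=\prod_i\det_i$. So fullness is inherited.
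\end{proof}

For $SL_n$ we have $K'=H$, and the $V_i$ generate $\Tilt(H)$. Thus Lemma~\ref{recog} proves the Main Theorem in this case.

\begin{proposition}\label{sp}
For $Sp_{2n}$ we have $\Psi(T(\lambda))\cong\boxtimes_i\,T(\lambda^{(i)})$ if $\lambda^T=\sum_ip^i(\lambda^{(i)})^T$ for partitions $\lambda^{(i)}$ with at most $n_i$ rows. Otherwise $\Psi(T(\lambda))=0$.
\end{proposition}

\begin{proof}
Fix $m\geq 1$. For a partition $\lambda$ with at most $n$ rows and $m$ columns, put $\lambda^\dagger=(n-\lambda^T_m,\dots,n-\lambda^T_1)$. Let $L(\lambda^\dagger)$ be the simple $Sp_{2m}$-module of this highest weight. By the Howe duality of Adamovich and Rybnikov \cite{AR}, the multiplicity of $T(\lambda)$ in $\Wd^{a_1}V\otimes\dots\otimes\Wd^{a_m}V$ is the multiplicity of the weight $(n-a_1,\dots,n-a_m)$ in $L(\lambda^\dagger)$. That is,
\begin{equation}\label{howe}
\prod_{j=1}^m\sum_a[\Wd^aV]\,y_j^{n-a}=\sum_\lambda[T(\lambda)]\,\ch L(\lambda^\dagger)(y_1,\dots,y_m).
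\end{equation}
By Lemma~\ref{wedge}, $\Psi$ takes the left side to the product over $i$ of the same expressions for $V_i$, with $y_j$ replaced by $y_j^{p^i}$. Applying (\ref{howe}) to each $V_i$ gives
$$\sum_\lambda[\Psi T(\lambda)]\,\ch L(\lambda^\dagger)=\sum_{(\lambda^{(i)})}\big[\boxtimes_i\,T(\lambda^{(i)})\big]\prod_i\ch L\big((\lambda^{(i)})^\dagger\big)^{[i]}.$$
The entries of $(\lambda^{(i)})^\dagger$ lie between $0$ and $n_i$, so this weight is $p$-restricted. By Steinberg's tensor product theorem, the last product is $\ch L(\lambda^\dagger)$ for the partition with $\lambda^T=\sum_ip^i(\lambda^{(i)})^T$. Simple characters are linearly independent, so the result follows on comparing coefficients.
\end{proof}

The $\lambda^{(i)}$ and $\lambda$ determine each other, and $\Psi$ preserves dimensions in $\k$. Hence the composite $\Tilt(Sp_{2n})\to\cD(H)$ kills the negligible indecomposables and takes the others bijectively to the simple objects. It is therefore full, and $\cD(Sp_{2n})\simeq\cD(H)$.

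\begin{proposition}\label{spin}
For $p$ odd, $\Psi$ extends to a full and essentially surjective symmetric monoidal functor $\Tilt(Spin_n)\to\Tilt(H)^z$. It takes the spin module $S$, of dimension $2^{\lfloor n/2\rfloor}$, to a module $S'$ of dimension $2^{\lfloor\sum n_i/2\rfloor}$. The restriction of $S'$ to $H^\circ$ is a multiple of the tensor product of the spin modules of the $V_i$.
\end{proposition}

\begin{proof}
Each $u_j$ has a unique lift of order $p$ to $Spin(V)$. These lifts commute with each other and with $H$, since the commutators lie in $\{\pm1\}$ and $p$ is odd. So $\Psi$ is defined on $\Rep Spin(V)$.

The isogeny $F$ also lifts. Write an element of $H$ as $g_0\cdots g_r$, with $g_i\in Pin(V)$ lying over $O(V_i)$, and apply the $i$th power of Frobenius to $g_i$. This is a homomorphism, because the $g_i$ commute up to signs depending only on their parities.

To compute $\Psi(S)$, restrict to the $u_j$ and a maximal torus of $H^\circ$. Then $V$ is an orthogonal sum of pieces $E\otimes(\k^p)^{\otimes i}$, where $E\subset V_i$ is a hyperbolic plane or a line. If there are $m$ lines, then $S$ is $2^{\lfloor m/2\rfloor}$ copies of the tensor product of the spin modules of the pieces.
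\begin{itemize}
\item Let $E$ be a plane with weights $\pm\varepsilon$. Its piece has spin module $\Wd(\k_\varepsilon\otimes(\k^p)^{\otimes i})\otimes\k_{-p^i\varepsilon/2}$. By Lemma~\ref{wedge}, $\Psi$ takes this to $\k_{p^i\varepsilon/2}\oplus\k_{-p^i\varepsilon/2}$.
\item Let $E$ be a line. The square of the spin module of its piece is $\Wd^{\rm even}((\k^p)^{\otimes i})$, which $\Psi$ takes to $\one$. So this spin module goes to $L_1$ or $L_{p-1}$.
\end{itemize}
Hence $\Psi(S)=M\boxtimes L$, with $L\in\{L_1,L_{p-1}\}$ and $M$ an $H$-module of dimension $2^{\lfloor\sum n_i/2\rfloor}$. Comparing dimensions shows that $L$ is odd exactly when $z=-1$.

The composition factors of $M$ for $H^\circ$ are pullbacks along $F$ of tensor products of simple spin or half-spin modules. Their highest weights are equal or incomparable, so $M$ is semisimple for $H^\circ$. Thus $M=F^*S'$ with $S'$ as stated. Since $S$ and $\Wd V$ generate $\Tilt(Spin_n)$, we obtain a functor to $\Tilt(H)^z$.

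Let $T,T'$ be indecomposable tilting modules. If $-1\in Spin_n$ acts on them by different signs, there are no morphisms between them or between their images. Otherwise $T^*\otimes T'$ is a tilting module for $SO(V)$, and Proposition~\ref{glo} applies. This proves fullness. In particular, the essential image is closed under summands.

The dominant weights of $H^\circ$ have all coordinates in $\Z$ or all in $\frac12+\Z$. Since $n_i<p$, it follows that the $V_i$ and $S'$ generate $\Tilt(H^\circ)$. As $H/H^\circ$ is a $2$-group, every tilting $H$-module is then a summand of $Y\otimes\k[H/H^\circ]$ for some $Y$ in the image. Finally, the image contains a faithful representation of $H/H^\circ$, and hence contains $\k[H/H^\circ]$. This representation is $\bigoplus_i\det_i$ if $H^\circ\ne1$, and $S'\oplus\bigoplus_iV_i$ otherwise.
\end{proof}

By Lemma~\ref{recog} we get $\cD(Spin_n)\simeq\cD(H)^z$.

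It remains to consider $Sp_{2k}$ with $p<2k<2p$. Since $k<p$ and $2p-2k<p$, both $\cD(Sp_{2k})$ and $\cD(O_{2p-2k})^{-1}$ are generated by their natural objects. Each of these has dimension $2k\in\k$ and carries an antisymmetric form, and matchings span its invariants. By \cite[Theorem 2.5, Lemma 2.6]{BEEO}, both categories are the semisimplification of the free Karoubian symmetric monoidal category on such an object. This completes the proof of part (1).

\section{Characteristic two}

In this section $p=2$. The following is an analog for tilting modules of Fong's lemma.

\begin{lemma}\label{fong}
If $\lambda\neq0$ and $T(\lambda)$ is self-dual, then $\dim T(\lambda)$ is even.
\end{lemma}

\begin{proof}
Lift $T(\lambda)$ to a tilting module $T$ over the Witt vectors $\mathcal O$ of $\k$, and choose a unimodular invariant form $B$ on $T$; see \cite[II.E]{J}. Put $\epsilon=(-1)^{\langle\lambda,2\rho^\vee\rangle}$. We first arrange that $B^t=\epsilon B$.

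Choose a filtration $0=T_0\subset\dots\subset T_s=T$ in which $T_j/T_{j-1}$ is the direct sum of all Weyl factors of $T$ with highest weight in $\{\mu_j,-w_0\mu_j\}$. Here $\mu_1=\lambda$, and the heights of the $\mu_j$ weakly decrease. Over the fraction field, $T_j$ is a self-dual sum of isotypic components. So an invariant form which vanishes on $T_j\times T_j$ factors through $T/T_j$ in both arguments. Every invariant form on a single Weyl factor $\Delta(\mu_j)$ is $\epsilon$-symmetric, because $\lambda-\mu_j$ lies in the root lattice.

Thus $C=B-\epsilon B^t$ factors through $T/T_1$. Suppose that it factors through $T/T_{j-1}$, with $j\ge2$. A skew-symmetric matrix over $\mathcal O$ has zero diagonal, so the restriction of $C$ to $T_j/T_{j-1}$ equals $E-\epsilon E^t$ for some invariant form $E$. This form extends to $T/T_{j-1}$, since $\Ext^1$ from a Weyl module to a dual Weyl module vanishes. After replacing $B$ by $B-E$, the form $C$ factors through $T/T_j$. At the end $C=0$. We have not changed $B$ on $T_1$, so $B$ is still unimodular by indecomposability.

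If $\epsilon=-1$, then $B$ is alternating and the rank of $T$ is even. Suppose that $\epsilon=1$ and the rank is odd. Then the reduction of $B$ has an orthonormal basis $(e_i)$. The vector $v=\sum e_i$ is characterized by $B(v,v')^2=B(v',v')$ for all $v'$, so it is invariant. Since $B(v,v)=1$, it spans a trivial summand of $T(\lambda)$. This contradicts $\lambda\ne0$.
\end{proof}

\begin{proof}[Proof of part \textup{(2)}]
Outside types $A$ and $E_6$, each $T(\w_i)$ is self-dual or is a half-spin module. In either case it is negligible, so $\cD(G)=\mathrm{Vec}$.

Let $G=E_6$, and let $L$ be the Levi subgroup of type $D_5$ on the nodes $1,\dots,5$. By what we have just shown, $\cD(L)\simeq\Rep\GG_m$. The modules $T(\w_2)$ and $T(\w_4)$ are self-dual, hence negligible.

We have $\ch T(\w_3)=\chi(\w_3)+m\chi(\w_6)$ for some $m$, and $\w_3-\w_6\in Q_L$. By (\ref{trunc}), $T_L(\w_3)$ has dimension $45+m$, so $m$ is odd. Therefore $\dim T(\w_3)=351+27m$ is even, as is the dimension of its dual $T(\w_5)$.

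So $V$ generates $\cD(G)$. Its restriction to $L$ has summands of dimensions $16$, $10$ and $1$, and the last is a nontrivial character. Thus $V$ goes to a nontrivial character in $\Rep\GG_m$, and Lemma~\ref{recog}(1) applies.
\end{proof}

\section{Exceptional groups at odd primes dividing the order of the Weyl group}

We now verify Table~\ref{small}, using the generators from Lemma~\ref{gens}. Each generator has the character of a Weyl module, with two exceptions for $p=3$. These are $\ch T(\w_4)=\chi(\w_4)+1$ for $F_4$, of dimension $27$, and $\ch T(\w_2)=\chi(\w_2)+1$ for $E_6$, of dimension $79$. This follows from the composition factors of the Weyl modules listed in \cite{Lu}. Branching rules for characters are taken from \cite{MP}.

\subsection*{The groups $G_2,F_4,E_6,E_7$ for $p=3$}
The module $V$ is negligible for $F_4$ and $E_6$. We show that all the remaining generators are invertible in $\cD(G)$, by applying Lemma~\ref{recog}(2) to a restriction functor.
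\begin{itemize}
\item For $G_2$, the restriction of $V$ to $SL_3$ is $\k^3\oplus(\k^3)^*\oplus\k$.
\item For $F_4$, the restriction of $T(\w_1)=\g$ to $Spin_9$ is $\Wd^2\k^9\oplus S$. By Lemma~\ref{wedge} and Proposition~\ref{spin}, $\Psi$ takes this to a line.
\item For $E_6$, restriction to $F_4$ preserves tilting modules \cite{vdK}. It takes $T(\w_2)$ to $T(\w_1)\oplus T(\w_4)$, which is invertible in $\cD(F_4)$.
\item For $E_7$, the restriction of $T(\w_1)$ to $E_6$ is $T(\w_2)\oplus T(\w_1)\oplus T(\w_6)$, which is invertible in $\cD(E_6)$. The restriction of $V$ to $Spin_{12}$ is $(\k^{12})^{\oplus2}$ plus a half-spin module. Here $\Psi(\k^{12})=0$ and $\dim S'=2$. Both half-spin modules have dimension prime to $3$, so each goes to a line.
\end{itemize}
These generators are self-dual, indecomposable and nontrivial, so each has order exactly two in $\cD(G)$. Their dimensions $7,52,79,133$ are $1$ modulo $3$, while $\dim V=56\equiv-1$ for $E_7$. The two generators for $E_7$ are not isomorphic. This gives the stated categories.

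\subsection*{The group $E_8$ for $p=3,5$}
The generator $V=\g$ restricts to $Spin_{16}$ as $\Wd^2\k^{16}\oplus S^+$. The digits of $16$ are $(1,2,1)$ for $p=3$ and $(1,3)$ for $p=5$. In both cases $\Psi(\Wd^2\k^{16})=0$ and $\dim S'=4$. Put $Y=\Psi(S^+)$. It is simple in $\cD(H)^z$, since $\dim S^+=128$ is prime to $p$.

For $p=3$ we have $z=1$ and $H^\circ=Spin_2$. Both half-spin modules go to modules of dimension $2$ modulo $3$, so $\dim Y=2$. The module $Y$ is orthogonal and irreducible, and $H^\circ$ acts on it nontrivially. So $H$ maps onto $O(Y)=O_2$.

For $p=5$ we have $z=-1$ and $H^\circ=SL_2$, and $Y$ restricts to the natural module of $H^\circ$. Because of the twist, the symmetric form on $\g$ becomes an alternating form on $Y$. So $H$ maps onto $Sp(Y)=SL_2$.

In both cases matchings span the invariants in tensor powers of $Y$. By Lemma~\ref{recog}(1), $\cD(E_8)$ is $\Rep O_2$ for $p=3$, and $\cD(SL_2)^{-1}\simeq\Rep C_2\boxtimes\Ver_5^+$ for $p=5$.

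\subsection*{The group $E_6$ for $p=5$}
On a Levi subgroup $L$ of type $A_4A_1$, the generator $V$ is a sum of simple modules of dimensions $10,10,5,2$. The last has nontrivial determinant, so $L$ acts on it through a surjection onto $GL_2$. Lemma~\ref{recog}(1) gives $\cD(E_6)\simeq\cD(GL_2)$.

\subsection*{The group $E_7$ for $p=5,7$ and the group $E_8$ for $p=7$}
The group $E_l$, for $l=7,8$, has a subsystem subgroup which is an image of $SL(U)$ with $\dim U=l+1$. Write $\lambda_k$ for the character of $\Wd^kU$, and $c^*$ for the dual of a character $c$. For $E_7$ the branching rules are
\begin{gather*}
\chi(\w_7)=\lambda_2+\lambda_6,\qquad\chi(\w_1)=\lambda_1\lambda_7-1+\lambda_4,\\
\chi(\w_2)=c+c^*\quad\text{with}\quad c=(\lambda_1^2-\lambda_2)+(\lambda_1\lambda_5-\lambda_6).
\end{gather*}
For $E_8$ they are
\begin{gather*}
\chi(\w_8)=\lambda_1\lambda_8-1+\lambda_3+\lambda_6,\\
\chi(\w_1)=\lambda_2\lambda_7-1+c+c^*\quad\text{with}\quad c=(\lambda_1\lambda_2-\lambda_3)+(\lambda_1\lambda_5-\lambda_6).
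\end{gather*}

Let $x\in\mathfrak{sl}(U)$ have Jordan blocks of sizes $p$ and $a=l+1-p$. It is regular in a Levi subgroup $L$ of $G$, of type $A_6$, $A_4A_2$ or $A_6A_1$. In these three cases $p$ is good, and the centralizer of $x$ in $G$ contains a subgroup $C$ of type $A_1$ with maximal torus $Z=Z(L)^\circ$; see \cite[\S13.1]{Ca} and \cite[Ch.~22]{LS}. Consider $\Phi_x:\Tilt(G)\to\Rep C\boxtimes\Ver_p$.

Restriction to $L$ preserves tilting modules, so the class of $\Phi_x(T)$ in $\Rep Z\boxtimes\Ver_p$ can be computed from $\ch T$. Let $e$ be the character of the central torus on the block of size $a$. Then $\lambda_k$ contributes $e^k\Wd^kL_a$ for $k\le a$, zero for $a<k<p$, and $e^{k-p-a}\Wd^{k-p}L_a$ for $k\ge p$. Substituting into the branching rules gives
$$\begin{array}{c|c|c|c}
(G,p)&Y&\Phi_x(Y)&\Phi_x(\g)\\\hline
(E_7,7)&T(\w_2)&(e^2+e^{-2})L_1&0\\
(E_7,5)&T(\w_7)&(e^2+e^{-2})L_3&L_3\\
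(E_8,7)&T(\w_1)&(e^3+e^{-3})L_2&L_3
\end{array}$$
In each row the multiplicity space of $\Phi_x(Y)$ is a nontrivial two-dimensional $C$-module, so $C$ acts on it through a surjection onto $SL_2$. Semisimplifying the first factor, we obtain a functor $\Psi:\langle Y\rangle\to\Ver_p\boxtimes\Ver_p$ with $\Psi Y=L_2\boxtimes L_b$, where $b=1,3,2$ respectively.

In the first row $V$ is negligible, as its dimension is $56$. So $Y$ generates $\cD(G)$, matchings span the invariants of $\Psi Y$, and $\cD(G)\simeq\Ver_7$.

In the other two rows, the trace form of $Y$ on $\g$ is $12$, respectively $1500$, times the normalized invariant form. Hence $\g$ is a summand of $Y\otimes Y$, and $Y$ generates $\cD(G)$. We have
$$\Psi(Y\otimes Y)=(L_1\oplus L_3)\boxtimes(L_1\oplus L_3).$$
One eigenspace of the symmetry is $(L_1\boxtimes L_1)\oplus(L_3\boxtimes L_3)$, and the other is $(L_1\boxtimes L_3)\oplus(L_3\boxtimes L_1)$. The summands $\one$ and $\g$ of $Y\otimes Y$ go to $L_1\boxtimes L_1$ and $L_1\boxtimes L_3$. So $\Psi$ is surjective on $\End(Y\otimes Y)$. In particular, its image contains the map which swaps only the two factors $L_2$.

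Odd tensor powers of $L_2\boxtimes L_b$ have no invariants. In even powers, the invariants are spanned by products of a matching for $L_2$ and a matching for $L_b$. For $p=5$ this uses $L_3=L_2\otimes L_4$ with $L_4$ invertible. All such products arise from coevaluations by permuting the two sets of factors independently, so they lie in the image of $\Psi$. By Lemma~\ref{recog}(1), $\cD(G)\simeq\langle L_2\boxtimes L_b\rangle$. This is $\Ver_5\boxtimes\Ver_5^+$ for $(E_7,5)$ and $\cD(SO_4)$ for $(E_8,7)$. Part (3) is proved.

\section{Identification of the Tannaka group}\label{generic}

From now on $G$ is exceptional and $p\nmid|W|$, so that $\Tilt(G)=\langle V\rangle$ by Lemma~\ref{gens}. Let $\X$ be the weight lattice, with its invariant form normalized so that long roots have square length $2$. This form induces a perfect pairing on $\overline\X=\X/p\X$. For $\mu\in\overline\X$, put
$$\pi_\mu=\prod_{\alpha>0,\ \langle\mu,\alpha^\vee\rangle\equiv0}\alpha^\vee,\qquad d(\mu)=\deg\pi_\mu,\qquad d_0=d(\rho).$$
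We regard $\pi_\mu$ as a polynomial function on $\X\otimes\C$. The number $d_0$ is the sum over $k\ge1$ of the number of exponents that are at least $kp$.

Let $\g=\bigoplus\g_i$ be the grading defined by $\tau$. The element $x$ is distinguished, so $\g_i=0$ for odd $i$ and $\dim\g_0=\dim\g_2$. The weighted Dynkin diagrams \cite[\S13.1]{Ca} give the top degrees in Table~\ref{large}, and show that
\begin{equation}\label{table}
\dim\g_0=\operatorname{rank}G+2d_0,\qquad\g_i=0\ \text{ and }\ V_i=0\ \text{ for }i>2p-2.
\end{equation}
These are the only properties of $x$ that we use. They also hold for regular $x$ when $p\ge h$.

Since $x^{[p]}\in\g_{2p}=0$, there is a homomorphism $SL_2\to G$ which restricts to $\tau$ on the diagonal torus and whose differential takes the standard nilpotent element to $x$ \cite{Mc}.

\begin{lemma}\label{sl2}
Every tilting $G$-module restricts to a tilting $SL_2$-module.
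\end{lemma}

\begin{proof}
Let $G'$ be $D_4,E_6,E_7,E_8,E_8$ for $G=G_2,F_4,E_6,E_7,E_8$ respectively. As a $G$-module, $\Lie G'$ is a sum of copies of $\g,V,V^*$ and $\k$, in which $V$ occurs. The prime $p$ is good for $G'$, and the weights of $\tau$ on $\Lie G'$ are at most $2p-2$ by (\ref{table}). Under these conditions, and since $G'$ is not of type $A$, Seitz's theorem \cite[Theorem 1.1]{Se} says that $\Lie G'$ is tilting for $SL_2$. So $V$ is tilting for $SL_2$, and $V$ generates $\Tilt(G)$.
\end{proof}

Thus $\Phi:=\Phi_x$ is given on $\Tilt(G)$ by restriction to $SL_2$ followed by semisimplification.

Put $q=e^{\pi i/p}$ and $\zeta=-q$, so that $\zeta$ is a primitive $p$th root of unity. Define ring homomorphisms on $K_0(\Ver_p)$ by $\FP(L_i)=[i]_q$ and $\dim_\zeta(L_i)=[i]_\zeta=(-1)^{i-1}[i]_q$. The second is congruent to the dimension modulo $1-\zeta$.

Let $R=\Z[\X]^W$ be the Grothendieck ring of $\Tilt(G)$, and let $J\subset R$ be the ideal spanned by the negligible modules. The homomorphisms $R\to\C$ are the evaluations at points of the torus $\Hom(\X,\C^\times)$. Its points of order dividing $p$ are $t_\mu:\lambda\mapsto\zeta^{(\lambda,\mu)}$, for $\mu\in\overline\X$. By (\ref{table}) we have $\tau(\zeta)=t_{\mu_0}$ with $d(\mu_0)=d_0$. Since $\tau(-1)$ is central, all summands $L_i$ of $\Phi(T(\lambda))$ have the same parity. Therefore
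\begin{equation}\label{fp}
\FP\Phi(T(\lambda))=|\ch T(\lambda)(t_{\mu_0})|.
\end{equation}

We use the following from \cite[Theorem 1.1 and \S8]{CEO1}. There is a symmetric tensor functor $\omega:\cD(G)\to\Ver_p$. Moreover, $\FP\omega(T)$ is the limit of the $m$th root of the length of $T^{\otimes m}$ in $\cD(G)$.

\begin{lemma}\label{order}
There is $\mu\in\overline\X$ with $\dim_\zeta\omega(T)=\ch T(t_\mu)$ for all tilting modules $T$.
\end{lemma}

\begin{proof}
The homomorphism $\dim_\zeta\omega$ is evaluation at some point $t$. Put $k=p+1$. The long cycle decomposes $T^{\otimes k}$ into eigenspaces $T^{\otimes k}_\theta$. Lifting the eigenvalues to $\C$, we have $\sum_\theta\theta\ch T^{\otimes k}_\theta(t)=\ch T(t^k)$.

The same decomposition exists in $\Ver_p$ and is respected by $\omega$. Apply the same formula to a tilting $SL_2$-module representing $\omega(T)$. Since $\zeta^k=\zeta$, we find $\ch T(t^k)=\ch T(t)$. Hence $t^{p+1}=wt$ for some $w\in W$, and so $t$ has finite order.

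Also $\ch T(t)\equiv\dim T$ modulo $1-\zeta$ for all $T$. So $t$ reduces to the identity modulo a prime above $p$, and its order is a power $p^s$. If $s\ge1$, then $1+p$ has order $p^{s-1}$ modulo $p^s$, and this divides the order of $w$. Thus $s\le1$.
\end{proof}

For $\lambda\in\X$, let $a_\lambda=\chi(\lambda-\rho)$, extended antisymmetrically in $\lambda$. For a $W$-orbit $b\subset\overline\X$, let $R_b$ be the span of the $a_\lambda$ with $\bar\lambda\in b$. By the linkage principle, $R_b$ has a basis of indecomposable tilting characters. So $J=\bigoplus_b(J\cap R_b)$.

For strictly dominant $\lambda$, the quantum dimension $\prod_{\alpha>0}[\langle\lambda,\alpha^\vee\rangle]_v/[\langle\rho,\alpha^\vee\rangle]_v$ lies in $\Z[v^{\pm1}]$ and vanishes to order $d(\lambda)-d_0$ at $v=\zeta$. If it vanishes there, its value at $v=1$ is divisible by $p$. We conclude that
\begin{equation}\label{sing}
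d(b)\ge d_0\ \text{ for all }b,\qquad R_b\subset J\ \text{ if }d(b)>d_0.
\end{equation}

Let $\mathcal F$ be the space of functions $f$ on $\overline\X$, with values in polynomials on $\X\otimes\C$, such that $f(w\nu)(wv)=\sgn(w)f(\nu)(v)$ for all $w\in W$. Each $f\in\mathcal F$ defines a functional $\ell_f:a_\lambda\mapsto f(\bar\lambda)(\lambda)$ on $R$. Let $\mathcal F_d$ be the part that is homogeneous of degree $d$. The polynomial $f(\nu)$ changes sign under the reflections fixing $\nu$, so
\begin{equation}\label{div}
\pi_\nu\ \text{ divides }f(\nu).
\end{equation}
For $\nu\in\overline\X$, define $f_\nu\in\mathcal F_{d(\nu)}$ by
$$f_\nu(\lambda)(v)=\sum_{w\in W}\sgn(w)\zeta^{(w\lambda,\nu)}\pi_\nu(wv).$$
The Weyl denominator vanishes to order $d(\nu)$ at $t_\nu$. Differentiating Weyl's character formula once along each factor of $\pi_\nu$ shows that evaluation at $t_\nu$ is a nonzero multiple of $\ell_{f_\nu}$. In particular $f_\nu(\rho)\ne0$, because $a_\rho=1$.

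The Fourier transform $\hat f(\nu)=\sum_{\lambda\in\overline\X}\zeta^{-(\lambda,\nu)}f(\lambda)$ preserves each $\mathcal F_d$. The support of $\hat f_\nu$ is exactly $W\nu$.

\begin{lemma}\label{fourier}
The element $\mu$ of Lemma~\ref{order} satisfies $d(\mu)=d_0$. Moreover, $\Phi$ kills every negligible tilting module.
\end{lemma}

\begin{proof}
Put $d=d(\mu)$. Let $\mathcal H\subset\mathcal F_d$ consist of the degree $d$ components of those $f\in\mathcal F$ of degree at most $d$ with $\ell_f(J)=0$. Then $f_\mu\in\mathcal H$, and $\mathcal H$ has three further properties.
\begin{itemize}
\item[(i)] It is stable under multiplication by $W$-invariant functions on $\overline\X$. This holds because $J=\bigoplus_b(J\cap R_b)$.
\item[(ii)] It is stable under convolution with $W$-invariant functions on $\overline\X$. Indeed, for $r=\sum r_\nu e^\nu\in R\otimes\C$ we have $ra_\lambda=\sum r_\nu a_{\lambda+\nu}$. So $\ell_f(r\,\cdot)=\ell_{f'}$, where $f'(\lambda)(v)=\sum r_\nu f(\lambda+\bar\nu)(v+\nu)$. This functional kills $J$, since $J$ is an ideal. On components of degree $d$, the map $f\mapsto f'$ is a convolution, and every invariant kernel arises from some $r$.
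\item[(iii)] Its elements vanish at every $\lambda$ with $d(\lambda)>d_0$. Indeed, by (\ref{sing}) the polynomial $f(\lambda)$ vanishes on a coset of $p\X$.
\end{itemize}
For the Gaussian $g(\lambda)=\zeta^{(\lambda,\lambda)/2}$ we have the familiar factorization
$$\hat f(\nu)=g(\nu)^{-1}\sum_\lambda g(\lambda-\nu)\,g(\lambda)^{-1}f(\lambda).$$
By (i) and (ii), $\mathcal H$ is therefore stable under the Fourier transform. Since $\hat f_\mu(\mu)\ne0$, property (iii) and (\ref{sing}) give $d(\mu)=d_0$.

Now let $f$ be the product of $f_\mu$ with the indicator function of $W\rho$. Then $f\in\mathcal F_{d_0}$ and $\ell_f(J)=0$. Applying (\ref{sing}) and (\ref{div}) to $\hat f$, we can write $f=\sum c_\nu f_\nu$, where $\nu$ runs over representatives of the orbits with $d(\nu)=d_0$. We take $\mu_0$ as one of them. The $\ell_{f_\nu}$ are nonzero multiples of distinct ring homomorphisms, and $J$ is an ideal. So $J$ vanishes at each $t_\nu$ with $c_\nu\ne0$.

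Fix a $W$-invariant Hermitian product on polynomials of degree $d_0$. The $f_\nu$ are orthogonal for the induced product on $\mathcal F_{d_0}$, because their Fourier transforms have disjoint supports. Also
$$\langle f,f_{\mu_0}\rangle=|W\rho|\,\langle f_\mu(\rho),f_{\mu_0}(\rho)\rangle\ne0,$$
where $W\rho$ is the orbit in $\overline\X$, since $f_\mu(\rho)$ and $f_{\mu_0}(\rho)$ are nonzero multiples of $\pi_\rho$. Hence $c_{\mu_0}\ne0$, and $J$ vanishes at $t_{\mu_0}$. The last assertion follows from (\ref{fp}).
\end{proof}

\begin{lemma}\label{notriv}
The object $\omega(\g)$ has no summand isomorphic to $\one$.
\end{lemma}

\begin{proof}
Suppose that $R_b$ contains a non-negligible $T(\lambda)$. Then $d(b)=d_0$, and $\ch T(\lambda)(t_\mu)\ne0$. By (\ref{div}), evaluation at $t_{\mu_0}$ on $R_b$ is then a multiple of evaluation at $t_\mu$. On the other $R_b$, evaluation at $t_{\mu_0}$ is zero by Lemma~\ref{fourier}. There are finitely many $b$, so by (\ref{fp}) there is a constant $c$ such that
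$$\FP\Phi(T(\lambda))\le c\,|\ch T(\lambda)(t_\mu)|\le c\FP\omega(T(\lambda))$$
for all $\lambda$. Summing over the summands of $\g^{\otimes m}$ and letting $m\to\infty$ gives $\FP\Phi(\g)\le\FP\omega(\g)$.

Conversely, $\Phi$ is nonzero on each non-negligible summand of $\g^{\otimes m}$. So the length of $\g^{\otimes m}$ in $\cD(G)$ is at most $(\FP\Phi(\g))^m$. Hence $\FP\omega(\g)=\FP\Phi(\g)$.

The object $\Phi(\g)$ involves only $L_i$ with $i$ odd. It does not involve $L_1$, because $\dim\g_0=\dim\g_2$. The numbers $[1]_q,[3]_q,\dots,[p-2]_q$ are linearly independent over $\mathbb Q$, and $[p-i]_q=[i]_q$. So $\omega(\g)$ involves neither $L_1$ nor $L_{p-1}$.
\end{proof}

We now apply Tannakian reconstruction \cite[Th\'eor\`eme 8.17]{De}. Let $\GG$ be the group scheme in $\Ver_p$ of tensor automorphisms of $\omega$. Then $\cD(G)$ is the category of representations of $\GG$ on which the fundamental group of $\Ver_p$ acts canonically. Since $V$ generates, $\GG$ is a closed subgroup of $GL(\omega(V))$.

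By Venkatesh \cite[Theorem 1.2, Corollary 1.4]{Ve}, $\GG$ is determined by its Harish-Chandra pair $(\GG_0,\Lie\GG)$, and the two have the same representations. Here $\GG_0$ is an ordinary group scheme of finite type, whose Lie algebra is the $\one$-isotypic part of $\Lie\GG$.

\begin{lemma}\label{lie}
We have $\Lie\GG=\omega(\g)$. The group $\GG_0$ is finite and \'etale, and $\cD(G)$ has finitely many simple objects.
\end{lemma}

\begin{proof}
The action maps $\g\otimes T\to T$ are natural in $T$ and satisfy the Leibniz rule. So they give a morphism $\omega(\g)\to\Lie\GG\subset\omega(V\otimes V^*)$. It is injective: the trace form of $V$ is $2,6,6,12$ or $60$ times the normalized form, so $\g$ is a summand of $V\otimes V^*$.

By semisimplicity, $\Lie\GG=\omega(\g)\oplus\mathfrak z$ for a $\GG$-stable subobject $\mathfrak z$. Both summands are ideals, so $\omega(\g)$ acts trivially on $\mathfrak z$. In particular, the Casimir element acts on $\mathfrak z$ as zero.

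Outside type $E_6$, the group $\GG$ preserves the form on $\omega(V)$. Thus $\Lie\GG\subset\omega(M)$ in all cases, with $M$ as follows. The last row gives the Casimir eigenvalues $(\lambda,\lambda+2\rho)$ on the Weyl factors of $M$.
$$\begin{array}{c|c|c|c|c|c}
G&G_2&F_4&E_6&E_7&E_8\\\hline
M&\Wd^2V&\Wd^2V&V\otimes V^*&S^2V&\Wd^2V\\
\lambda&\w_1,\w_2&\w_1,\w_3&0,\w_2,\w_1+\w_6&\w_1,2\w_7&\w_8,\w_7\\
&4,8&18,24&0,24,36&36,60&60,120
\end{array}$$
Apart from the trivial factor for $E_6$, these eigenvalues are nonzero in $\k$. So $\mathfrak z=0$, except that for $E_6$ it might consist of scalars. In that case $V^*$ is a non-negligible summand of $V\otimes V$, by the rule $(1,1)\to6$ in Lemma~\ref{gens}. A scalar $c\in\Lie\GG$ therefore satisfies $2c=-c$, and so $c=0$.

By Lemma~\ref{notriv}, $\Lie\GG_0=0$, so $\GG_0$ is finite and \'etale. The kernel of $\mathcal O(\GG)\to\mathcal O(\GG_0)$ is finitely generated and nilpotent \cite[\S2]{Ve}. Hence $\mathcal O(\GG)$ has finite length, and $\GG$ has finitely many simple representations.
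\end{proof}

\begin{lemma}\label{descends}
The functor $\Phi$ kills all negligible morphisms.
\end{lemma}

\begin{proof}
Let $E$ be the endomorphism algebra of the sum of the finitely many non-negligible $T(\lambda)$, and choose $m$ with $(\operatorname{rad}E)^m=0$. A negligible morphism between two of these modules lies in $\operatorname{rad}E$. By Lemma~\ref{fourier}, $\Phi$ kills the other indecomposables. So it kills any composite of $m$ negligible morphisms. If $f$ is negligible, then $f^{\otimes m}$ is such a composite. Thus $\Phi(f)^{\otimes m}=0$, and so $\Phi(f)=0$.
\end{proof}

We may therefore take $\omega=\Phi$. Then $\Gamma=\GG_0(\k)$ is the group of monoidal automorphisms of $\Phi$. The action of $A$ on tilting modules gives a homomorphism $A\to\Gamma$.

\begin{lemma}\label{points}
The homomorphism $A\to\Gamma$ is an isomorphism.
\end{lemma}

\begin{proof}
We first extend the action of $\Gamma$ to all $G$-modules. Let $\mathcal S$ be the stable category of graded $\k[x]/(x^p)$-modules, with $\deg x=2$. Restriction along $x$ and $\tau$ gives a triangulated monoidal functor
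$$\Res:D^b(\Rep G)=K^b(\Tilt(G))\to\mathcal S.$$
For $1\le i<p$, let $J_i$ be the Jordan block with degrees $1-i,3-i,\dots,i-1$. The shifts $J_i[m]$ are exactly the non-projective Jordan blocks centered at multiples of $p$.

We claim that $\Hom_{\mathcal S}(J_i,J_j[m])=0$ unless $i=j$ and $m=0$. Indeed, $J_i^*\otimes J_j[m]$ is stably a sum of blocks of size less than $p$ centered at $-mp$. Such a block has its socle in degree zero only if $m=0$ and the block is $J_1$.

Hence the sums of the $J_i[m]$ form a full monoidal triangulated subcategory equivalent to $D^b(\Ver_p)$. By Lemma~\ref{sl2}, $\Res$ takes tilting modules to its heart, where it agrees with $\Phi$. So $\Res$ lands in this subcategory. For a complex $T^\bullet$ of tilting modules, the spectral sequence of the stupid filtration has a single row. It gives isomorphisms $H^m(\Res T^\bullet)\cong H^m(\Phi T^\bullet)$, which are natural and compatible with tensor products. Consequently each $\gamma\in\Gamma$ extends to a monoidal automorphism of $\Res$ commuting with shifts.

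Now consider Frobenius twists. The element $x$ acts as zero on $M^{[1]}$, and the degrees of $M^{[1]}$ are multiples of $p$. Morphisms in $\mathcal S$ between such modules are just graded linear maps. So $\gamma$ acts on the graded spaces $M^{[1]}$, naturally in $M\in\Rep G$ and compatibly with tensor products. Hence it acts as a unique element $\sigma(\gamma)\in G(\k)$, and this element centralizes $\tau$. The map $\sigma$ is a homomorphism, and it restricts to the identity on $A$.

Let $e\in\Ext^2_{GL(V)}(V^{[1]},V^{[1]})$ be the Friedlander--Suslin class \cite{FS}. By \cite[Theorem 4.7]{SFB}, its restriction to the subgroup $\alpha_p$ defined by $x$ is the Frobenius twist of the operator $x$ on $V$, tensored with a generator of $H^2(\alpha_p,\k)$. That generator becomes invertible in $\mathcal S$. Naturality of $\gamma$ with respect to $e:V^{[1]}\to V^{[1]}[2]$ therefore says that $\sigma(\gamma)$ commutes with $x$ on $V$. Thus $\sigma(\Gamma)=A$.

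It remains to show that $\sigma$ is injective, so suppose that $\sigma(\gamma)=1$. The categorical trace of $\gamma$ on $\Phi(T)$ defines a ring homomorphism $\tr_\gamma:R\to\k$. On the class of a module $M$, it is the alternating sum of the traces on the objects $H^m(\Res M)$. Since $\gamma$ acts trivially on $\Res M^{[1]}$ and $[M^{[1]}]\equiv[M]^p\pmod{pR}$, we get
$$(\tr_\gamma[M])^p=\tr_\gamma[M^{[1]}]=\dim M=(\dim M)^p.$$
So the trace of $\gamma$ on every object of $\cD(G)$ equals its dimension.

Any representation of $\Gamma$ is a representation of the pair $(\Gamma,\Phi(\g))$, with $\Phi(\g)$ acting as zero. It becomes an object of $\cD(G)$ when we make it even or odd according to the action of the central parity element of $\Gamma$. Hence $\Rep\Gamma$ is semisimple, and $\gamma$ has the same trace as $1$ on every irreducible representation of $\Gamma$. It follows that $\gamma=1$.
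\end{proof}

Lemmas~\ref{lie}--\ref{points} prove part (4) of the Main Theorem. For the concrete form given in the introduction, recall that the fundamental group of $\Ver_p$ has Harish-Chandra pair $(\{\pm1\},\Phi(\mathfrak{sl}_2))$; see \cite[\S2]{N}. Since $\Phi$ factors through $\Tilt(SL_2)$, its map to $\GG$ is the one induced by $SL_2\to G$.

\end{document}
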